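\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}

\title{Undominated Correlation Between Experts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The value of a panel of experts depends on how their signals are correlated, and not only on how accurate each of them is. Fixing each expert's conditional signal distribution, which joint distributions cannot be improved in Blackwell's order? Cheng and B\"orgers recently answered this question for two binary experts and two states in the symmetric case, and left the general asymmetric case open. We settle it. A joint distribution is undominated exactly when the experts' correlation is extreme in some state and neither of two explicit distributions strictly dominates it. The undominated set consists of one or both of these two distributions and at most two line segments, which we give in closed form. We then turn to larger problems. Any three binary experts who are each right at least half the time in both states can be correlated so as to reveal the state. For a fixed number of joint signals, undominated distributions can be recognized in polynomial time with any number of states. Without that restriction, recognition is coNP-hard, even with two states and two experts.
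\end{abstract}

\section{Introduction}

A decision maker who consults several experts usually knows how reliable each one is. This does not determine how much she learns from them together. Two experts who always make the same mistakes are worth no more than one, while two experts who never err together certify the truth whenever they agree. Blackwell's order \cite{blackwell} compares such alternatives without reference to a particular decision problem.

Cheng and B\"orgers \cite{cb} use this order to study diversity in committees. They hold each expert's signal distribution fixed in every state and vary only the correlation. With two states and two binary experts, they show that there is a unique worst joint distribution. The top of the order is more complicated, since several incomparable distributions can be undominated. They characterize these in the symmetric case and obtain partial results otherwise. Their first open question asks for a complete characterization for general asymmetric parameters. Their second asks for a treatment of general state and signal spaces and of more than two experts.

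As a running example, consider a physician who orders two diagnostic tests. The first comes back positive for $10\%$ of healthy patients and $50\%$ of sick ones. For the second the rates are $20\%$ and $70\%$. One natural guess is that the tests should disagree as often as possible. Another is that they should agree as often as possible in one state and disagree as often as possible in the other, so that agreement itself becomes evidence. We will see that the first design is strictly dominated here, and that both versions of the second are undominated. So is a whole interval of further designs, which touches none of these extremes.

\subsection{Summary of Our Contributions}

\textbf{Two Binary Experts:} We resolve the first question of \cite{cb} completely (Section~\ref{sec:binary}). The joint distributions, which we call \emph{couplings}, form a rectangle with one correlation parameter per state. Two of its corners are \emph{crossed}: correlation is maximal in one state and minimal in the other. A coupling is undominated if and only if it lies on the boundary and neither crossed corner strictly dominates it (Theorem~\ref{thm:main}). Theorem~\ref{thm:side} and Proposition~\ref{prop:crossed} turn this into explicit inequalities. They also tell us exactly when a best coupling exists.

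\textbf{Larger Problems:} Section~\ref{sec:general} addresses the part of the second question that concerns undominated couplings.
\begin{itemize}
\item[(a)] \emph{More experts:} With two states and at least three competent binary experts, the undominated couplings are exactly the fully revealing ones (Theorem~\ref{thm:three}).
\item[(b)] \emph{More states:} For any fixed number of joint signals, undominated couplings can be recognized in polynomial time (Theorem~\ref{thm:poly}). They need no longer lie on the boundary (Proposition~\ref{prop:rank}).
\item[(c)] \emph{More signals:} Recognizing an undominated coupling is coNP-hard and finding one is NP-hard, even with two states and two experts, one of them binary (Theorem~\ref{thm:hard}). Thus no characterization for general signal spaces can be checked in polynomial time unless P $=$ NP.
\end{itemize}

\subsection{Related Work}

\textbf{Comparing couplings.} The model and the questions are those of Cheng and B\"orgers \cite{cb}. The fact that interior couplings are dominated is their Corollary~1, and our proof of it follows their idea of moving away from a least informative coupling. De Oliveira, Ishii and Lin \cite{dil} study a decision maker who is ambiguous about the correlation, and show that a least informative coupling exists when there are two states. B\"orgers, Hernando-Veciana and Kr\"ahmer \cite{bhk} define when two signals are complements or substitutes.

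\textbf{Correlated juries.} Ladha \cite{ladha} studies the effect of correlation on majority voting. In classifier fusion, Kuncheva et al.\ \cite{kuncheva} observe that suitably correlated errors can make a majority vote much more accurate than independent errors do. A majority of three can be infallible only if the average accuracy is at least $2/3$. Theorem~\ref{thm:three} uses a different aggregation rule and needs only accuracy $1/2$.

\textbf{Optimization over couplings.} Kova\v{c}evi\'c, Stanojevi\'c and \v{S}enk \cite{kss} show that minimizing entropy over couplings is NP-hard, by encoding number-partitioning problems in the marginals. Our reduction uses the same kind of encoding. It must in addition exhibit a specific coupling that is undominated exactly on the negative instances.

\section{Model: Correlated Experts with Fixed Marginals}\label{sec:model}

\paragraph{Experts and Couplings.} There is a finite set of states $\Theta$ and there are $n$ experts. Expert $i$ observes a signal in a finite set $S_i$, with a given distribution $\pi_i(\cdot\mid\theta)$ in state $\theta$. The decision maker sees the joint signal $s\in S=S_1\times\dots\times S_n$. A \emph{coupling} is a family $P=(P_\theta)_{\theta\in\Theta}$ of distributions on $S$ such that $P_\theta$ has marginals $\pi_1(\cdot\mid\theta),\dots,\pi_n(\cdot\mid\theta)$.

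\begin{definition}[Dominance]
We say that $Q$ \emph{dominates} $P$, written $Q\succeq P$, if there is a stochastic kernel $K$ with $P_\theta(s')=\sum_sK(s'\mid s)Q_\theta(s)$ for all $\theta$ and $s'$. We abbreviate this as $P=KQ$. We write $Q\succ P$ if $Q\succeq P$ but not $P\succeq Q$. A coupling $P$ is \emph{undominated} if no coupling $Q$ with the same marginals satisfies $Q\succ P$.
\end{definition}

\paragraph{Two States.} For $\Theta=\{0,1\}$, $a\in[0,1]$ and $\lambda\ge0$, define
\begin{align*}
T_P(a)&=\min\Big\{\sum_s\varphi(s)P_1(s)\;:\;\varphi\in[0,1]^S,\ \sum_s\varphi(s)P_0(s)\ge a\Big\},\\
\Phi_P(\lambda)&=\sum_s\big(P_1(s)-\lambda P_0(s)\big)_+,
\end{align*}
where $z_+=\max\{z,0\}$. Blackwell's theorem for two states \cite{blackwell} says that
\begin{equation}\label{eq:blackwell}
Q\succeq P\iff T_Q\le T_P\text{ on }[0,1]\iff\Phi_Q\ge\Phi_P\text{ on }[0,\infty).
\end{equation}
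The function $T_P$ is convex, nondecreasing and piecewise linear, with $T_P(0)=0$. By the Neyman--Pearson lemma, an optimal $\varphi$ takes the signals with $P_0(s)>0$ greedily, in increasing order of the likelihood ratio $P_1(s)/P_0(s)$, with ties broken arbitrarily.

Let $\rho_\theta(P)=P_\theta\{s:P_{1-\theta}(s)=0\}$ be the probability that state $\theta$ is revealed when it occurs. Then $T_P(1)=1-\rho_1(P)$, and $T_P(a)=0$ exactly when $a\le\rho_0(P)$. Hence $Q\succeq P$ implies $\rho_\theta(Q)\ge\rho_\theta(P)$ for both states. A coupling is \emph{fully revealing} if $P_0$ and $P_1$ have disjoint supports. Such a coupling dominates every coupling, and strictly dominates those that are not fully revealing.

\paragraph{Strict Dominance.} For any number of states and any $\theta\neq\eta$, let
\[
V_{\theta\eta}(P)=\sum_s\frac{P_\theta(s)^2}{P_\theta(s)+P_\eta(s)},
\]
with $0/0=0$. This is a continuous convex function of $P$. The next lemma is a finite form of the classical fact that sufficiency can be checked on pairs of states \cite{hs}. Its proof is in Appendix~\ref{app:model}.

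\begin{lemma}\label{lem:strict}
Suppose $P=KQ$. Then $V_{\theta\eta}(Q)\ge V_{\theta\eta}(P)$ for all $\theta\ne\eta$, and the following are equivalent:
\begin{itemize}
\item[(i)] $Q\succ P$;
\item[(ii)] $V_{\theta\eta}(Q)>V_{\theta\eta}(P)$ for some $\theta\ne\eta$;
\item[(iii)] $K(s'\mid s)\big(Q_\theta(s)P_\eta(s')-Q_\eta(s)P_\theta(s')\big)\neq0$ for some $\theta\ne\eta$ and $s,s'\in S$.
\end{itemize}
\end{lemma}

In particular, every coupling $P$ is dominated by an undominated one: maximize $\sum_{\theta\ne\eta}V_{\theta\eta}$ over the compact set of couplings that dominate $P$.

\section{Two Binary Experts}\label{sec:binary}

In this section $\Theta=\{0,1\}$ and there are two experts, with signals $X,Y\in\{0,1\}$. Let $x_\theta=\Pr(X=1\mid\theta)$ and $y_\theta=\Pr(Y=1\mid\theta)$. We assume only that these four numbers lie in $(0,1)$. We call the four joint signals \emph{cells}. A coupling is determined by $t_\theta=\Pr(X=Y=1\mid\theta)$, since
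\[
P_\theta(11)=t_\theta,\quad P_\theta(10)=x_\theta-t_\theta,\quad P_\theta(01)=y_\theta-t_\theta,\quad P_\theta(00)=1-x_\theta-y_\theta+t_\theta .
\]
We identify it with the point $t=(t_0,t_1)$ of the rectangle $R=[\ell_0,u_0]\times[\ell_1,u_1]$, where
\[
\ell_\theta=(x_\theta+y_\theta-1)_+\;<\;u_\theta=\min\{x_\theta,y_\theta\}.
\]
In the notation of \cite{cb}, $x_1=\alpha_g$, $y_1=\beta_g$, $x_0=1-\alpha_b$ and $y_0=1-\beta_b$. Their disagreement parameters are $d_g=x_1-t_1$ and $d_b=y_0-t_0$.

\begin{definition}[Crossed Couplings]
The \emph{crossed couplings} are $C=(\ell_0,u_1)$ and $C'=(u_0,\ell_1)$.
\end{definition}

\begin{theorem}[Characterization]\label{thm:main}
A coupling is undominated if and only if it lies on the boundary of $R$ and neither $C$ nor $C'$ strictly dominates it.
\end{theorem}

We prove this by treating the interior, the crossed corners and the rest of the boundary in turn. The omitted proofs are in Appendix~\ref{app:binary}.

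\subsection{Computing the Undominated Set}

The interior is covered by \cite[Corollary 1]{cb}. We include a proof for completeness.

\begin{proposition}\label{prop:interior}
Every coupling in the interior of $R$ is strictly dominated.
\end{proposition}

On the boundary, the revelation probabilities sharply restrict where a dominating coupling can lie. We have $\rho_1=0$ unless $t_0\in\{\ell_0,u_0\}$. When $t_0=\ell_0$, the cells that vanish in state $0$ form a nonempty subset of $\{11,00\}$. When $t_0=u_0$, they form a nonempty subset of $\{10,01\}$. The same holds with the states exchanged. Therefore:
\begin{equation}\label{eq:mono}
\parbox{0.85\textwidth}{\emph{Along a side on which $t_\theta$ is fixed, $\rho_{1-\theta}$ strictly increases towards the crossed corner of that side.}}
\end{equation}

\begin{proposition}[Crossed corners]\label{prop:crossed}
If $Q\succeq C$, then $Q\in\{C,C'\}$. Moreover, $C'\succeq C$ if and only if
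\[
\rho_0(C')\ge\rho_0(C),\qquad\rho_1(C')\ge\rho_1(C),\qquad T_{C'}\big(1-|1-x_0-y_0|\big)\le|x_1-y_1| .
\]
Exchanging the states gives the corresponding statements for $C'$.
\end{proposition}

Exchanging the states, exchanging the experts and relabeling an expert's signals all preserve dominance and the pair $\{C,C'\}$. Given any side of $R$, we may thus assume that $t_0$ is fixed on it, that cell $11$ vanishes in state $0$, and that $x_0\le y_0$. We call this the \emph{normal form} of the side. In normal form, set
\[
e=1-x_0-y_0\ge0,\qquad c=1-x_1-y_1 .
\]
The side consists of the couplings $P^z=(0,z)$ for $z\in[\ell_1,u_1]$, with $P^{u_1}=C$. Their cells are
\[
\begin{array}{c|cccc}
&11&10&01&00\\\hline
\text{state }0&0&x_0&y_0&e\\
\text{state }1&z&x_1-z&y_1-z&c+z
\end{array}
\]
Raising $z$ reveals state $1$ more often, but makes cell $00$ weaker evidence for state $0$. The next theorem says when this trade-off cannot be avoided.

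\begin{theorem}[Closed form]\label{thm:side}
In normal form, for $\ell_1\le z<u_1$, the coupling $P^z$ is undominated if and only if
\begin{equation}\label{eq:interval}
\rho_1(C')\;<\;z\;<\;T_C(e)-c .
\end{equation}
If \eqref{eq:interval} holds, then no other coupling dominates $P^z$, even weakly. If it fails, then $C\succ P^z$ or $C'\succ P^z$.
\end{theorem}

\begin{proof}[Proof Sketch]
Unless cell $00$ has the lowest likelihood ratio, raising $z$ costs nothing and $C$ dominates. Otherwise one breakpoint of $T_{P^z}$ corresponds to listening to a single expert, which is possible under every coupling. Dominating $P^z$ then amounts to two inequalities, one on $\rho_1$ and one on $T(e)$. The corner $C'$ always satisfies the second, and it maximizes $\rho_1$ on the opposite side. On the side of $P^z$ itself, $T(e)$ is concave in $z$, so it is enough to test $C$. The full proof is in Appendix~\ref{app:side}.
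\end{proof}

Both bounds in \eqref{eq:interval} are explicit. Reading off the cells of $C'$ gives
\[
\rho_1(C')=\begin{cases}\min\{x_1,1-y_1\}&\text{if }x_0<y_0,\\ 1-|c|&\text{if }x_0=y_0.\end{cases}
\]
Next, let $(p,q)=(x_0,y_0)$ if $x_1\le y_1$, and $(p,q)=(y_0,x_0)$ otherwise. Let $d=|x_1-y_1|$ and $h=1-\max\{x_1,y_1\}$. The cells of $C$ other than $11$ have probabilities $(p,0)$, $(q,d)$ and $(e,h)$ in the two states. The greedy rule takes the first of these and then the other two in the cheaper order. So $T_C(e)=0$ if $e\le p$, and otherwise
\[
T_C(e)=\min\left\{\frac{h(e-p)}{e},\ \ d\min\Big\{1,\frac{e-p}{q}\Big\}+\frac{h(e-p-q)_+}{e}\right\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Proposition~\ref{prop:interior}. Conversely, consider a strictly dominated boundary coupling. If it is crossed, then the other crossed coupling strictly dominates it, by Proposition~\ref{prop:crossed}. If not, it equals $P^z$ with $z<u_1$ in the normal form of its side, and Theorem~\ref{thm:side} applies.
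\end{proof}

\subsection{The Shape of the Undominated Set}

\begin{corollary}\label{cor:shape}
The undominated set consists of one or both crossed couplings, at most one segment on which $t_0$ is fixed, and at most one segment on which $t_1$ is fixed. A coupling that dominates all others exists if and only if $C$ and $C'$ are comparable and there are no such segments.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:crossed}, at least one crossed coupling is undominated. Condition \eqref{eq:interval} defines an interval on each side. If it is nonempty, then $\rho_1(C')<z<u_1\le\rho_1(C)$. The opposite side would need the reverse inequality, so at most one of two opposite sides carries a segment.

A coupling that dominates all others dominates $C$, so it is crossed. Then $C$ and $C'$ are comparable, and Theorem~\ref{thm:side} rules out segments. Conversely, under these two conditions all undominated couplings are equivalent, and every coupling is dominated by one of them.
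\end{proof}

\begin{example}[The two tests]\label{ex:tests}
In the running example, $(x_0,x_1)=(0.1,0.5)$ and $(y_0,y_1)=(0.2,0.7)$, so $R=[0,0.1]\times[0.2,0.5]$. The pair $(\rho_0,\rho_1)$ equals $(0.1,0.5)$ at $C$ and $(0.8,0.3)$ at $C'$. Hence both corners are undominated, and only the sides $t_0=0$ and $t_1=0.2$ can carry segments.

The side $t_0=0$ is already in normal form, with $e=0.7$, $c=-0.2$ and $T_C(e)=9/35$. The normal form of the side $t_1=0.2$ has $e=0.2$ and $p=0.3$. There $T_C(e)=0$, and the interval is empty because $c+z\ge0$. The undominated set is therefore
\[
\{C,C'\}\cup\big\{(0,z):\tfrac3{10}<z<\tfrac{16}{35}\big\}.
\]
It is not closed, and it excludes the coupling $(0,0.2)$ that maximizes disagreement in both states.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[gray] (0,0) rectangle (6,2);
\draw[line width=2.2pt] (2,0)--(5.143,0);
\draw[fill=white] (2,0) circle (2.6pt);
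\draw[fill=white] (5.143,0) circle (2.6pt);
\fill (6,0) circle (2.8pt) node[right=3pt] {$C$};
\fill (0,2) circle (2.8pt) node[above=3pt] {$C'$};
\node[below=4pt] at (0,0) {$0.2$};
\node[below=4pt] at (2,0) {$0.3$};
\node[below=3pt] at (5.143,0) {$\frac{16}{35}$};
\node[below=4pt] at (6,0) {$0.5$};
\node at (3.4,-0.8) {$t_1$};
\node[left=4pt] at (0,0) {$0$};
\node[left=4pt] at (0,2) {$0.1$};
\node at (-0.9,1) {$t_0$};
\end{tikzpicture}
\caption{The undominated couplings in Example~\ref{ex:tests}.}
\end{figure}

\section{More Experts, States and Signals}\label{sec:general}

We now enlarge the model in each of its three dimensions. The effects are quite different.

\subsection{The Effect of a Third Expert}

With two states, call an expert \emph{competent} if her signal lies in $\{0,1\}$ and, in each state, equals the state with probability at least $1/2$.

\begin{theorem}[Three experts suffice]\label{thm:three}
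If there are two states and at least three of the experts are competent, then a fully revealing coupling exists. Hence the undominated couplings are exactly the fully revealing ones.
\end{theorem}

\begin{proof}
It suffices to couple three competent experts, since the others can be added independently. Let $\eps_i\le1/2$ and $q_i\le1/2$ be the error probabilities of expert $i$ in states $1$ and $0$. Number the experts so that $\eps_3$ is smallest and $q_1\le q_2$. Define
\begin{align*}
P_1(011)&=\eps_1,&P_1(101)&=\eps_2-\eps_3,&P_1(100)&=\eps_3,&P_1(111)&=1-\eps_1-\eps_2,\\
P_0(110)&=q_1,&P_0(010)&=q_2-q_1,&P_0(001)&=q_3,&P_0(000)&=1-q_2-q_3 .
\end{align*}
Each row is a probability distribution with the required marginals, and the supports are disjoint.
\end{proof}

In this coupling the second expert tells the decision maker whom to believe. If she reports $1$, the third expert is right. If she reports $0$, the first is right. Some assumption on the marginals is needed. If three binary experts each report $1$ with probability below $1/3$ in both states, then $000$ has positive probability in both states under every coupling.

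\subsection{The Effect of More States}

Proposition~\ref{prop:interior} fails once there are enough states.

\begin{proposition}\label{prop:rank}
If the $|S|$ vectors $(P_\theta(s))_{\theta\in\Theta}$ are linearly independent, then $P$ is undominated.
\end{proposition}

\begin{proof}
Suppose $P=KQ$ for a coupling $Q$. Then the vectors $(Q_\theta(s))_\theta$ are also linearly independent. Let $E\subseteq S$ be the event that a given expert receives a given signal. Since $P$ and $Q$ have the same marginals,
\[
\sum_s\big(K(E\mid s)-\mathbf 1_E(s)\big)Q_\theta(s)=0\qquad\text{for all }\theta .
\]
So $K(E\mid s)=\mathbf 1_E(s)$ for every such $E$. Thus $K$ is the identity and $Q=P$.
\end{proof}

For instance, take two binary experts and at least four states, with $\mathbf 1$, $(x_\theta)_\theta$ and $(y_\theta)_\theta$ linearly independent. Every coupling whose vector $(t_\theta)_\theta$ lies outside their span is undominated, and this is almost every coupling. All cases, including the degenerate ones, can be decided efficiently.

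\begin{theorem}[Fixed signal spaces]\label{thm:poly}
For every fixed $|S|$, there is a polynomial-time algorithm that decides whether a given rational coupling is undominated. The number of states is part of the input.
\end{theorem}

\begin{proof}
The equation $P=KQ$ is bilinear. However, $K$ has constantly many entries, and once it is fixed the constraints on $Q$ separate across states.

For a distribution $p$ on $S$, let $F(K,p,q)$ say that $q$ is a distribution with the same marginals as $p$ and that $Kq=p$. By quantifier elimination over the reals, $\exists q\,F(K,p,q)$ is equivalent to a quantifier-free formula $\psi(K,p)$, which depends only on the signal spaces. By Lemma~\ref{lem:strict}, $P$ is strictly dominated if and only if, for some $\theta\ne\eta$ and $s,s'\in S$, there are a stochastic kernel $K$ and vectors $q,q'$ with
\begin{gather*}
F(K,P_\theta,q),\qquad F(K,P_\eta,q'),\qquad\psi(K,P_\zeta)\ \text{ for all }\zeta\notin\{\theta,\eta\},\\
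K(s'\mid s)\big(q(s)P_\eta(s')-q'(s)P_\theta(s')\big)\ne0 .
\end{gather*}
These are $O(|\Theta|^2)$ existential sentences. Each has a constant number of real variables and $O(|\Theta|)$ polynomials of constant degree, with rational coefficients of polynomial bit length. Existential sentences over the reals with a fixed number of variables and fixed degree can be decided in polynomial time \cite{renegar}.
\end{proof}

\subsection{The Effect of More Signals}

The bound on $|S|$ in Theorem~\ref{thm:poly} cannot be removed unless P $=$ NP.

\begin{theorem}[Hardness]\label{thm:hard}
Deciding whether a given coupling is undominated is coNP-hard, and finding an undominated coupling for given marginals is NP-hard. Both statements hold with two states and two experts, one of whom has a binary signal.
\end{theorem}

\begin{proof}[Proof Sketch]
Let the second expert's signal be a fair coin. We choose the first expert's signal probabilities so that full revelation amounts to splitting them into two halves of equal mass, and so that this encodes \textsc{Subset Sum}. We also plant a split that is almost equal and is better than every other unequal split. If no equal split exists, a coupling that dominates one built on the planted split must use the same split. Such couplings form a square, on which $V_{01}$ is easy to maximize. See Appendix~\ref{app:hard}.
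\end{proof}

\section{Discussion}

For two binary experts, two forms of diversity survive the Blackwell order. Under the crossed couplings, the pattern of agreement depends on the state as much as possible. Along the segments, correlation is extreme in one state, and the remaining parameter trades conclusive evidence for one state against strong evidence for the other. Condition \eqref{eq:interval} says exactly when the second form cannot be replaced by the first. A third competent expert removes the trade-off, while larger signal spaces make the problem computationally hard.

Several questions remain. We have not determined whether recognition lies in coNP for general signal spaces, nor its complexity for many binary experts who are not competent. We have not studied least informative couplings with more than two states. Finally, the coupling in Theorem~\ref{thm:three} relies on truthful reports and on exact knowledge of the correlation. It would be interesting to know how much of its value survives when either assumption is relaxed.

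\appendix

\section{Omitted Proofs in Section~\ref{sec:model}}\label{app:model}

\subsection{Proof of Lemma~\ref{lem:strict}}

Fix $\theta\ne\eta$. Let $m(s)=Q_\theta(s)+Q_\eta(s)$. Wherever the denominators are positive, let
\[
r(s)=\frac{Q_\theta(s)}{m(s)},\qquad r'(s')=\frac{P_\theta(s')}{P_\theta(s')+P_\eta(s')}.
\]
Since $P=KQ$, the number $r'(s')$ is the average of $r(s)$ with weights $K(s'\mid s)m(s)$. Expanding the square gives
\[
V_{\theta\eta}(Q)-V_{\theta\eta}(P)=\sum_{s,s':\,K(s'\mid s)m(s)>0}K(s'\mid s)\,m(s)\big(r(s)-r'(s')\big)^2\ge0 .
\]
For the terms of this sum, $r(s)=r'(s')$ is equivalent to $Q_\theta(s)P_\eta(s')=Q_\eta(s)P_\theta(s')$. For all other pairs $(s,s')$, the expression in (iii) vanishes. So (ii) and (iii) are equivalent.

If $P\succeq Q$, the inequality just proved also holds in the other direction. So (ii) implies (i).

Finally, suppose that (iii) fails. Write $\bar Q=\sum_\eta Q_\eta$ and $\bar P=\sum_\eta P_\eta$. Summing over $\eta$ gives
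\[
K(s'\mid s)\,\bar Q(s)P_\theta(s')=K(s'\mid s)\,Q_\theta(s)\bar P(s').
\]
Define a kernel by $L(s\mid s')=K(s'\mid s)\bar Q(s)/\bar P(s')$ when $\bar P(s')>0$, and arbitrarily otherwise. If $\bar P(s')=0$, then $K(s'\mid s)Q_\theta(s)=0$. Hence
\[
\sum_{s'}L(s\mid s')P_\theta(s')=\sum_{s'}K(s'\mid s)Q_\theta(s)=Q_\theta(s).
\]
So $P\succeq Q$ and (i) fails. \qed

\section{Omitted Proofs in Section~\ref{sec:binary}}\label{app:binary}

\subsection{Proof of Proposition~\ref{prop:interior}}

View each cell as the vector of its probabilities in the two states. Let $x=(x_0,x_1)$ and $y=(y_0,y_1)$. Up to sign, the four cells of $t$ are the vectors $t-v_j$, where
\[
v_1=(0,0),\qquad v_2=x,\qquad v_3=y,\qquad v_4=x+y-(1,1).
\]
The cells sum to $(1,1)$. So with $\nu=(-\lambda,1)$,
\[
\Phi_t(\lambda)=\frac{1-\lambda}2+\frac12H_\lambda(t),\qquad\text{where }H_\lambda(t)=\sum_{j=1}^4\big|\langle\nu,t-v_j\rangle\big| .
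\]
By Radon's theorem, the four points can be split into two groups whose convex hulls share a point $t^*$. Every closed half-plane containing $t^*$ contains a point of each group. Hence $\langle\nu,t^*\rangle$ is a median of the four numbers $\langle\nu,v_j\rangle$, and $t^*$ minimizes $H_\lambda$ over the plane for every $\lambda$.

Let $t$ be interior, so that $\rho_1(t)=0$. If $t=t^*$ or $t$ is uninformative, then $C\succeq t$ by \eqref{eq:blackwell}. This is strict because $\rho_1(C)>0$.

Otherwise let $\delta=t-t^*\ne0$. For each $\lambda$, the function $r\mapsto H_\lambda(t+r\delta)$ is convex and is minimized at $r=-1$. It is therefore nondecreasing on $[-1,\infty)$. Since $t$ is informative, some cell is not parallel to $\delta$. Let $\lambda$ be the likelihood ratio of that cell. Then the function has a kink at $r=0$, so its right derivative there is positive. For small $r>0$, the point $t+r\delta$ lies in $R$, and it strictly dominates $t$ by \eqref{eq:blackwell}. \qed

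\subsection{Proof of Proposition~\ref{prop:crossed}}

By \eqref{eq:mono}, both $\rho_0(C)$ and $\rho_1(C)$ are positive. Let $Q=(t_0,t_1)\ne C$ dominate $C$. From $\rho_1(Q)\ge\rho_1(C)>0$ we get $t_0\in\{\ell_0,u_0\}$, and \eqref{eq:mono} excludes $t_0=\ell_0$. In the same way, $\rho_0(Q)\ge\rho_0(C)>0$ gives $t_1=\ell_1$. So $Q=C'$.

Under $C$, the event $\{X\ne Y\}$ has probability $1-|1-x_0-y_0|$ in state $0$ and $|x_1-y_1|$ in state $1$. So $T_C(1-|1-x_0-y_0|)\le|x_1-y_1|$, and the three inequalities are necessary by \eqref{eq:blackwell}.

For sufficiency, relabel the signals of both experts if needed, so that cell $11$ of $C$ vanishes in state $0$. This leaves $C$, $C'$ and the inequalities unchanged. The greedy order for $T_C$ consists of $10$, $01$ and possibly $00$. One of $10$ and $01$ vanishes in state $1$, and we put it first. Since $T_{C'}$ is convex, it suffices to check $T_{C'}\le T_C$ at the point reached after each cell.
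\begin{itemize}
\item After the first cell, $T_C$ is zero. So is $T_{C'}$, because $\rho_0(C')\ge\rho_0(C)$.
\item The first two cells form one of the events $\{X\neq Y\}$, $\{X=0\}$ and $\{Y=0\}$. The first case is the third inequality. The other two events have the same probabilities under $C'$ as under $C$.
\item After the last cell we are at $a=1$, where the comparison is $\rho_1(C')\ge\rho_1(C)$. \qed
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:side}}\label{app:side}

Fix $z\in[\ell_1,u_1)$. Taking $\varphi$ to be the indicator of cell $00$ shows that
\begin{equation}\label{eq:cell}
T_{P^z}(e)\le c+z .
\end{equation}

\noindent\textbf{If \eqref{eq:interval} holds, only $P^z$ dominates $P^z$.} Let $Q\succeq P^z$. Then
\[
\rho_1(Q)\ge\rho_1(P^z)\ge z>\rho_1(C')>0 .
\]
So $Q$ lies on one of the two sides on which $t_0$ is fixed. By \eqref{eq:mono}, $\rho_1$ is at most $\rho_1(C')$ on the side $t_0=u_0$. Hence $Q=P^{z'}$ for some $z'$, and $z'\ge z$, again by \eqref{eq:mono}.

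Suppose that $z'>z$, and let $\tau(r)=T_{P^r}(e)$ for $r\in[\ell_1,u_1]$. The state-$0$ probabilities do not depend on $r$, so neither does the set of feasible $\varphi$. Thus $\tau$ is a minimum of affine functions of $r$, and is concave. Dominance gives $\tau(z')\le\tau(z)$, and concavity then gives $\tau(u_1)\le\tau(z)$. With \eqref{eq:cell}, this says that $T_C(e)\le c+z$, contrary to \eqref{eq:interval}. So $Q=P^z$.

\medskip
\noindent\textbf{If \eqref{eq:interval} fails, a crossed coupling strictly dominates $P^z$.} We distinguish two cases.

\smallskip
\emph{Case 1: either $e=0$, or the likelihood ratio of $00$ under $P^z$ is at least that of $10$ or that of $01$.} For every $a$, the greedy minimizer for $T_{P^z}(a)$ can be chosen with
\[
\varphi(11)=0\qquad\text{and}\qquad\varphi(00)\le\max\{\varphi(10),\varphi(01)\}.
\]
The same $\varphi$ is feasible for $C=P^{u_1}$, where its cost changes by
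\[
(u_1-z)\big(\varphi(00)-\varphi(10)-\varphi(01)\big)\le0 .
\]
So $C\succeq P^z$. This is strict because $\rho_1(C)>\rho_1(P^z)$.

\smallskip
\emph{Case 2: $e>0$, and the likelihood ratio of $00$ is strictly below those of $10$ and $01$.} The greedy order starts with $00$, and its first two cells form the event $\{Y=0\}$ or $\{X=0\}$. The graph of $T_{P^z}$ is therefore the broken line through
\[
(0,0),\qquad(e,\,c+z),\qquad(1-y_0,\,1-y_1)\ \text{ or }\ (1-x_0,\,1-x_1),\qquad(1,\,1-z).
\]
For every coupling $Q$, the graph of $T_Q$ passes weakly below the third point, since the events $\{X=0\}$ and $\{Y=0\}$ have fixed probabilities. As $T_Q$ is convex,
\begin{equation}\label{eq:two}
Q\succeq P^z\iff T_Q(e)\le c+z\ \text{ and }\ \rho_1(Q)\ge z .
\end{equation}
If the second inequality in \eqref{eq:interval} fails, then \eqref{eq:two} gives $C\succeq P^z$. This is strict because $\rho_1(C)=u_1>z=\rho_1(P^z)$.

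If the first inequality fails, then $\rho_1(C')\ge z$. Under $C'=(x_0,\ell_1)$, cell $00$ has probabilities $(e+x_0,\,c+\ell_1)$. Hence
\[
T_{C'}(e)\le T_{C'}(e+x_0)\le c+\ell_1\le c+z,
\]
and \eqref{eq:two} gives $C'\succeq P^z$. To the right of $e$, the slope of $T_{P^z}$ exceeds $(c+z)/e\ge0$. So $T_{P^z}(e+x_0)>c+z\ge T_{C'}(e+x_0)$, and the dominance is strict. \qed

\section{Omitted Proofs in Section~\ref{sec:general}}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We reduce from \textsc{Subset Sum}. An instance consists of positive integers $z_1,\dots,z_k$ with sum $Z$ and an integer $0<\sigma<Z$. It asks whether some subset of the $z_i$ sums to $\sigma$. Define weights
\[
w_i=4z_i\quad(i\le k),\qquad w_{k+1}=4\sigma+1,\qquad w_{k+2}=4(Z-\sigma)+1 .
\]
Their total is $W=8Z+2$. Write $w(I)=\sum_{i\in I}w_i$ and $[k]=\{1,\dots,k\}$. In both states, the first expert receives signal $i\in\{1,\dots,k+2\}$ with probability $w_i/W$, and the second expert's signal is a fair bit.

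A coupling $Q$ is given by the numbers $a_i=WQ_1(i,1)$ and $b_i=WQ_0(i,1)$. They lie in $[0,w_i]$ and satisfy $\sum_ia_i=\sum_ib_i=4Z+1$. Let $I=\{i:a_i>b_i\}$ and
\begin{equation}\label{eq:delta}
\Delta(Q)=\sum_{i\in I}(a_i-b_i)=\sum_{i\notin I}(b_i-a_i)\le\min\{w(I),\,W-w(I)\}.
\end{equation}
Then $\Phi_Q(1)=2\Delta(Q)/W$, so $\Delta$ is monotone in Blackwell's order.

\medskip
\noindent\textbf{The candidate.} Let $\mathcal F$ be the set of couplings with $a_i=w_i$ and $b_i=0$ for all $i\le k$. For these couplings,
\[
a_{k+1}+a_{k+2}=1\qquad\text{and}\qquad b_{k+1}+b_{k+2}=w_{k+1}+w_{k+2}-1 .
\]
So $\mathcal F$ is a square, parameterized by $a_{k+1}\in[0,1]$ and $b_{k+1}\in[w_{k+1}-1,w_{k+1}]$. For $i>k$ we have $a_i\le1<4\le b_i$. Hence every member of $\mathcal F$ has $\Delta=4Z<W/2$, and none is fully revealing. Let $P$ maximize $V_{01}$ over $\mathcal F$. Since $V_{01}$ is convex, we can find such a $P$ in polynomial time by comparing the four corners.

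\medskip
\noindent\textbf{Positive instances.} Suppose that $\sum_{i\in J}z_i=\sigma$, and let $I=J\cup\{k+2\}$. Then $w(I)=W/2$. Set $(a_i,b_i)=(w_i,0)$ for $i\in I$ and $(a_i,b_i)=(0,w_i)$ otherwise. This is a fully revealing coupling, so $P$ is strictly dominated.

\medskip
\noindent\textbf{Negative instances.} A set $I$ containing exactly one of $k+1$ and $k+2$ has $w(I)\equiv1\equiv W/2\pmod4$. Equality $w(I)=W/2$ would give a subset of the $z_i$ with sum $\sigma$ or $Z-\sigma$, and neither exists. So for such a set the minimum in \eqref{eq:delta} is at most $4Z-3$. If $I$ contains neither or both of $k+1$ and $k+2$, then the minimum is at most $4Z$, with equality only when $I$ is $[k]$ or its complement. In particular, no coupling is fully revealing.

Now let $Q\succeq P$. Then $\Delta(Q)\ge4Z$, so the set $I$ of $Q$ is $[k]$ or its complement. In the first case, equality in \eqref{eq:delta} forces $(a_i,b_i)=(w_i,0)$ for all $i\le k$, so $Q\in\mathcal F$. In the second case it forces $(a_i,b_i)=(0,w_i)$ for all $i\le k$. Exchanging the two signals of the second expert then turns $Q$ into a member of $\mathcal F$ with the same value of $V_{01}$. Either way $V_{01}(Q)\le V_{01}(P)$, so $Q\not\succ P$ by Lemma~\ref{lem:strict}.

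\medskip
Thus $P$ is undominated exactly on the negative instances, which proves coNP-hardness. Moreover, any undominated coupling of these marginals is fully revealing exactly on the positive instances. So finding one decides \textsc{Subset Sum}. \qed

\end{document}
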